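\documentclass{amsart}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\sbridge}{sb}
\DeclareMathOperator{\BF}{BF}
\DeclareMathOperator{\w}{w}

\begin{document}
\title{Lyubeznik and Bridge-Friendly Powers of Graphs: Short Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Lyubeznik resolution, Barile-Macchia resolution, bridge-friendly ideal, powers of edge ideals}
\subjclass[2020]{13D02; 13F55; 05C75; 05E40}

\begin{abstract}
Chau, H\`a, and Maithani determined which powers of edge ideals of connected graphs have a minimal Lyubeznik resolution, and which are bridge-friendly (for the first power, among chordal graphs). Their proofs use computer searches over total orders. We give short proofs of both classifications that need neither a computer nor a list of forbidden subgraphs.
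\end{abstract}

\maketitle

\section{Introduction}

A total order on the generators of a monomial ideal allows one to shrink its Taylor resolution \cite{Tay66}. Two ways of doing so give the \emph{Lyubeznik resolution} \cite{Ly88} and the \emph{Barile-Macchia resolution} \cite{BM20,CK24}, and one would like to know when some order makes the result minimal. For the second construction, Chau and Kara \cite{CK24} showed that it suffices for the ideal to be \emph{bridge-friendly} (Definition~\ref{def:bf}).

Let $G$ be a connected simple graph with at least one edge, and let $I(G)$ be its edge ideal. Faridi, H\`a, Hibi, and Morey \cite{FHHM24} decided when $I(G)^n$ is resolved by its Scarf complex. Chau, H\`a, and Maithani \cite{CHM} then treated the two constructions above. Their answer involves two families of graphs. The graph $L(a,b,c)$ consists of an edge $xy$, of $a$ leaves at $x$ and $b$ leaves at $y$, and of $c$ vertices adjacent to exactly $x$ and $y$. For a tree $T$ and a function $\w\colon E(T)\to\mathbb Z_{\ge0}$, the graph $\BF(T,\w)$ is formed by adding, for each edge $t$ of $T$, $\w(t)$ new vertices adjacent to exactly the two ends of $t$. We reprove all four main theorems of \cite{CHM}:

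\begin{enumerate}
\item[(\textbf{\ref{thm:L1}})] $I(G)$ has a minimal Lyubeznik resolution exactly when $G$ is one of the graphs $L(a,b,c)$.
\item[(\textbf{\ref{thm:Ln}})] For $n\ge2$, $I(G)^n$ has a minimal Lyubeznik resolution exactly when $G=P_2$, or $G=P_3$ and $n=2$.
\item[(\textbf{\ref{thm:B1}})] For chordal $G$, $I(G)$ is bridge-friendly exactly when $G$ is one of the graphs $\BF(T,\w)$.
\item[(\textbf{\ref{thm:Bn}})] For $n\ge2$, $I(G)^n$ is bridge-friendly exactly when $G\in\{P_2,P_3\}$, or $G=C_3$ and $n\le3$.
\end{enumerate}
Here $P_k$ and $C_k$ are the path and the cycle on $k$ vertices.

The original proofs of necessity go through forbidden induced subgraphs. (Our numbering and comparisons refer to the April 2024 arXiv version of \cite{CHM}.) For the first statement, nine graphs are excluded by running through their edge orders on a computer. The graphs avoiding these nine are then identified by a case analysis that uses a structure theorem of Trotignon and Vu\v{s}kovi\'c \cite{TV10}. Each of the other three statements needs further computer searches. The graphs $L(a,b,c)$ have since reappeared in the work of Buchanan, Chau, and Mermin on DG-resolutions \cite{BCM26}, but we know of no second proof of these classifications.

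Our approach is to fix an order that works and to look at its small generators. Two obstructions, valid for all monomial ideals, replace the computations.
\begin{enumerate}
\item[(L)] Lemma~\ref{lem:L} restricts the smallest generator when the Lyubeznik resolution is minimal. For a graph it says that \emph{the smallest edge meets every edge}, and this describes $L(a,b,c)$.
\item[(BF)] Lemma~\ref{lem:B} is the counterpart for bridge-friendly orders. For a graph it implies that \emph{in each triangle, the vertex opposite the smallest side has degree two}. For chordal graphs this leads directly to $\BF(T,\w)$.
\end{enumerate}
For $n\ge2$, both obstructions are applied by altering two factors in a product of $n$ edges (Lemma~\ref{lem:pivot}). This treats all powers at once, with no passage to subideals.

Some ideas are borrowed. Guo, Wu, and Yu \cite[Proposition 4.2]{GWY13} used a least generator to build a Lyubeznik-critical set with a bridge, in multidegrees that are minimal among those where a bridge occurs. Lemma~\ref{lem:L} is a variant of that idea with no such minimality hypothesis. Lemma~\ref{lem:B} develops the configuration used for long cycles in \cite[Proposition 4.2]{CHM}. Lemma~\ref{lem:failure} is essentially \cite[Lemma 2.9 and Remark 2.12]{CHM}, and we include its proof. For $n=1$, our proofs of sufficiency and our recovery of the tree $T$ are shortened forms of \cite[Propositions 3.6, 4.5, and 4.7]{CHM}. The only result that we use without proof is that Lyubeznik's complex is a resolution.

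\section{Preliminaries}

This section fixes the definitions, restates bridge-friendliness in a convenient form, and gives the graph-theoretic lemma that we need for powers.

\subsection{Graphs, bridges, and gaps}
Throughout, $G$ is a finite connected simple graph with at least one edge. Its vertices are the variables of a polynomial ring $S$ over a field, its edges are viewed as quadratic monomials, and $I(G)$ is the ideal that they generate. An edge is \emph{pendant} if it contains a leaf. The graph is \emph{chordal} if all its induced cycles are triangles.

A \emph{generator} of a monomial ideal $I\subseteq S$ always means a minimal monomial generator. The generators of $I(G)^n$ are all the products of $n$ edges, since these have the same degree. The words ``smaller'' and ``larger'' refer to a total order $\prec$ on the generators.

Let $\sigma$ be a set of generators. A \emph{bridge} of $\sigma$ is an element $m\in\sigma$ that divides $\lcm(\sigma\setminus\{m\})$. A \emph{gap} of $\sigma$ is a generator $m\notin\sigma$ that divides $\lcm(\sigma)$. A bridge of $\sigma$ remains a bridge of every set containing $\sigma$. A set with a bridge has at least three elements, and a set with a gap has at least two.

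We say that $g$ \emph{lies between} $e$ and $f$ if $g$ is the only bridge of $\{e,f,g\}$. For example, if $e$ and $f$ are disjoint edges of $G$, then the gaps of $\{e,f\}$ are the edges joining $e$ to $f$, and each of them lies between $e$ and $f$.

\subsection{Lyubeznik resolutions}
A set of generators $\{m_1\succ\dots\succ m_k\}$ is \emph{Lyubeznik-critical} if, for each $t\le k$, no generator smaller than $m_t$ divides $\lcm(m_1,\dots,m_t)$. By \cite{Ly88}, these sets form the basis of a free resolution of $S/I$ with differential
\[
\partial[\sigma]=\sum_{m\in\sigma}\pm\frac{\lcm(\sigma)}{\lcm(\sigma\setminus\{m\})}\,[\sigma\setminus\{m\}].
\]
This is the \emph{Lyubeznik resolution} for $\prec$. By the formula, it is minimal if and only if no Lyubeznik-critical set has a bridge. We call $I$ \emph{Lyubeznik} if this happens for some order.

\subsection{Bridge-friendly ideals}
If $\sigma$ has a bridge, we write $\sbridge(\sigma)$ for its smallest bridge.

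\begin{definition}[\cite{CK24}]\label{def:bf}
A gap $m$ of $\sigma$ is \emph{true} if every bridge of $\sigma\cup\{m\}$ smaller than $m$ is already a bridge of $\sigma$. A set is \emph{potentially-type-2} if it has a bridge smaller than all its true gaps. Such a set $\sigma$ is \emph{type-2} if $\sbridge(\sigma)\prec\sbridge(\sigma')$ for every other potentially-type-2 set $\sigma'$ with $\sigma'\setminus\{\sbridge(\sigma')\}=\sigma\setminus\{\sbridge(\sigma)\}$. The order is \emph{bridge-friendly} if every potentially-type-2 set is type-2, and $I$ is \emph{bridge-friendly} if it has such an order.
\end{definition}

Call a generator $m\notin\tau$ an \emph{entry} of $\tau$ if $m$ is the smallest bridge of $\tau\cup\{m\}$. In particular, entries are gaps. An entry $m$ of $\tau$ is \emph{terminal} if $\tau\cup\{m\}$ has no entry.

\begin{lemma}\label{lem:entry}\leavevmode
\begin{enumerate}
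\item If $a$ is an entry of $\tau$, then every entry of $\tau\cup\{a\}$ is an entry of $\tau$ smaller than $a$.
\item The order is bridge-friendly if and only if no set has two terminal entries.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $m$ be an entry of $\tau\cup\{a\}$. It is a gap of $\tau$, because $\lcm(\tau\cup\{a\})=\lcm(\tau)$. The element $a$ and all bridges of $\tau\cup\{m\}$ are bridges of $\tau\cup\{a,m\}$, so none of them is smaller than $m$.

(2) From the definitions, the entries of a set are its true gaps that are smaller than all its bridges (as noted in \cite[Proposition 2.21]{CK24}). So a set is potentially-type-2 if and only if it has a bridge and no entry. The potentially-type-2 sets $\sigma$ with $\sigma\setminus\{\sbridge(\sigma)\}=\tau$ are therefore the sets $\tau\cup\{a\}$ with $a$ a terminal entry of $\tau$. Such a set is type-2 exactly when $a$ is the smallest terminal entry.
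\end{proof}

A variable is \emph{private} to $c$ in $\tau$ if its exponent in $c$ exceeds its exponent in every other element of $\tau$. When $|\tau|\ge2$, an element of $\tau$ is a bridge if and only if it has no private variable.

\begin{lemma}\label{lem:failure}
If the order is not bridge-friendly, then there are a set $\tau$ and generators $c\prec b\prec a$ such that
\begin{enumerate}
\item $a$ is an entry of $\tau$, and $b$ is the smallest entry of $\tau$; and
\item $c\in\tau$, and there are distinct variables $p\mid a$ and $q\mid b$ that are private to $c$ in $\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:entry}(2), some $\tau$ has a terminal entry $a$ different from its smallest entry $b$. Then $b$ is a gap but not an entry of $\tau\cup\{a\}$, so $\tau\cup\{a,b\}$ has a bridge $c\prec b$, which must lie in $\tau$. Since $a$ and $b$ are entries, $c$ has a private variable $p$ in $\tau\cup\{b\}$ and a private variable $q$ in $\tau\cup\{a\}$. Neither is private in $\tau\cup\{a,b\}$, so $\deg_p a\ge\deg_p c>0$ and $\deg_q b\ge\deg_q c>0$. Finally, $p\neq q$ because $\deg_q a<\deg_q c$.
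\end{proof}

\subsection{Pivoting two edges}
A \emph{pivot} of an edge $e$ is an edge that meets $e$ in exactly one vertex. We write it as $ev/u$, where $u$ is the vertex lost and $v$ is the vertex gained.

\begin{lemma}\label{lem:pivot}
Let $e_1,e_2$ be edges, possibly equal, and suppose that $G$ has an edge different from both. Then there are pivots $e_1v_1/u_1$ and $e_2v_2/u_2$ with $\{u_1,u_2\}\cap\{v_1,v_2\}=\emptyset$. We can also arrange that $u_1\ne u_2$, unless
\begin{enumerate}
\item[(a)] $e_1=e_2$ is a pendant edge; or
\item[(b)] $e_1\ne e_2$ and $G=C_3$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $G$ is connected, every edge has a pivot. If $e_1$ and $e_2$ are disjoint and no edge joins them, then any pivots will do. Otherwise, by connectedness, one of the rows below applies up to symmetry. Different symbols denote different vertices, except that $w'$ may equal $w$.
\[
\begin{array}{c|l|c|c|c}
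e_1,\ e_2 & \text{situation} & \text{pivots} & u_1,\ u_2 & v_1,\ v_2\\ \hline
xy,\ xy & y\text{ is a leaf and }xw\text{ is an edge} & xw,\ xw & y,\ y & w,\ w\\
xy,\ xy & xw\text{ and }yw'\text{ are edges} & xw,\ yw' & y,\ x & w,\ w'\\
xy,\ xz & G=C_3 & yz,\ yz & x,\ x & z,\ y\\
xy,\ xz & xw\text{ is an edge} & xw,\ xw & y,\ z & w,\ w\\
xy,\ xz & yw\text{ is an edge} & yw,\ xy & x,\ z & w,\ y\\
xy,\ zw & yz\text{ is an edge} & yz,\ yz & x,\ w & z,\ y
\end{array}
\]
Only the first and third rows have $u_1=u_2$, and these are the cases (a) and (b).
\end{proof}

Let $e=e_1\cdots e_n$ be a product of $n\ge2$ edges, and take pivots of $e_1,e_2$ as in the lemma. Replacing both factors by their pivots, or just one of them, gives the generators
\[
f=\frac{e\,v_1v_2}{u_1u_2},\qquad g_1=\frac{fu_1}{v_1}=\frac{ev_2}{u_2},\qquad g_2=\frac{fu_2}{v_2}=\frac{ev_1}{u_1}
\]
of $I(G)^n$. No $u_i$ equals a $v_j$, so for $i=1,2$ we have
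\begin{equation}\label{eq:square}
\lcm(e,f)=fu_1u_2,\qquad \lcm(f,g_i)=fu_i,\qquad g_i\text{ lies between $e$ and $f$}.
\end{equation}
The last assertion holds because $g_i$ divides $\lcm(e,f)$, which has degree $2n+2$, while $\lcm(e,g_i)$ and $\lcm(f,g_i)$ have degree $2n+1$.

\section{Lyubeznik powers of edge ideals}

We prove the obstruction first, and then apply it for $n=1$ and for $n\ge2$.

\begin{lemma}\label{lem:L}
Suppose that the Lyubeznik resolution for $\prec$ is minimal, and let $e$ be the smallest generator. Then no generator lies between $e$ and another generator.
\end{lemma}

\begin{proof}
Suppose that $g$ lies between $e$ and $f$. Let $h$ be the smallest generator other than $f$ that divides $\lcm(f,g)$. Then $h\ne e$, since $e$ is not a bridge of $\{e,f,g\}$. A generator dividing $\lcm(f,h)$ also divides $\lcm(f,g)$, so it cannot be smaller than both $f$ and $h$. As no generator is smaller than $e$, the set $\{e,f,h\}$ is Lyubeznik-critical. But $h\mid\lcm(f,g)\mid\lcm(e,f)$, so this set has a bridge, contradicting minimality.
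\end{proof}

\begin{theorem}\label{thm:L1}
The ideal $I(G)$ is Lyubeznik exactly when $G=L(a,b,c)$ for some $a,b,c\ge0$.
\end{theorem}

\begin{proof}
The graphs $L(a,b,c)$ are precisely the connected graphs in which some edge meets every edge.

Suppose that the Lyubeznik resolution for $\prec$ is minimal, and let $e$ be the smallest edge. If some edge is disjoint from $e$, then by connectedness some such edge $f$ is joined to $e$ by an edge $g$. Then $g$ lies between $e$ and $f$, contrary to Lemma~\ref{lem:L}. So $e$ meets every edge.

Conversely, suppose that $xy$ meets every edge, and take any order in which $xy$ is smallest. If $\sigma$ is Lyubeznik-critical, then $xy\nmid\lcm(\sigma\setminus\{xy\})$. So, say, no edge of $\sigma\setminus\{xy\}$ contains $y$. Then all edges of $\sigma$ contain $x$. Their other ends are distinct, so $\sigma$ has no bridge.
\end{proof}

\begin{theorem}\label{thm:Ln}
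For $n\ge2$, the ideal $I(G)^n$ is Lyubeznik exactly when $G=P_2$, or $G=P_3$ and $n=2$.
\end{theorem}

\begin{proof}
Suppose that the Lyubeznik resolution for $\prec$ is minimal, and write the smallest generator as a product of edges $e_1\cdots e_n$. An edge different from both $e_1$ and $e_2$ would give \eqref{eq:square}, contrary to Lemma~\ref{lem:L}. The factors can be permuted, so $E(G)=\{e_i,e_j\}$ for all $i\ne j$. Hence either $G$ has one edge, or $G$ has two edges and the factors are pairwise distinct. In the second case $G=P_3$ and $n=2$.

Conversely, $I(P_2)^n$ is principal. For $I(P_3)^2=(x^2y^2,\,xy^2z,\,y^2z^2)$, make $xy^2z$ smallest. Then the set of all three generators is not Lyubeznik-critical, and its proper subsets have no bridges.
\end{proof}

\section{Bridge-friendly powers of edge ideals}

The obstruction in this section comes from two generators that lie between the same pair.

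\begin{lemma}\label{lem:B}
Let $\prec$ be a bridge-friendly order, and let $e,f$ be generators with $\lcm(e,f)=fu_1u_2$ for distinct variables $u_1,u_2$. Suppose that, for $i=1,2$, some generator $g_i$ between $e$ and $f$ satisfies $\lcm(f,g_i)=fu_i$. Then $\{e,f\}$ has a gap smaller than $e$.
\end{lemma}

\begin{proof}
Suppose that all gaps of $\tau=\{e,f\}$ are larger than $e$. If $g$ is an entry of $\tau$, then $e\prec g$, so $e$ is not a bridge of $\tau\cup\{g\}$. Hence $\lcm(f,g)$ is $fu_1$ or $fu_2$. This divides the entries of $\tau$ into two classes, which contain $g_1$ and $g_2$ respectively.

Let $a$ be the smallest member of either class. By Lemma~\ref{lem:entry}(1), an entry $m$ of $\tau\cup\{a\}$ would belong to the other class. Then $\lcm(f,a,m)=fu_1u_2$, so $e$ would be a bridge of $\tau\cup\{a,m\}$ smaller than $m$, which is impossible. Thus each class contains a terminal entry, contrary to Lemma~\ref{lem:entry}(2).
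\end{proof}

We start with $n=1$. The next statement does not assume that $G$ is chordal.

\begin{proposition}\label{prop:triangle}
If $\prec$ is a bridge-friendly order for $I(G)$, then in every triangle of $G$ the vertex opposite the smallest side has degree two.
\end{proposition}

\begin{proof}
For an edge ideal, Lemma~\ref{lem:B} says the following.
\begin{enumerate}
\item[$(*)$] If $e$ and $f$ are disjoint edges and each end of $e$ has a neighbor in $f$, then some edge joining $e$ to $f$ is smaller than $e$.
\end{enumerate}
Let $xy$ be the smallest side of a triangle $xyz$, and suppose that $z$ has a third neighbor $w$. Let $g$ be the smallest edge joining $xy$ to $zw$. By $(*)$ we have $g\prec xy$. So $g$ is not a side of the triangle, and we may assume that $g=xw$. Now $z$ and $w$ are both adjacent to $x$, so $(*)$ also gives $g\prec zw$. Hence $g$ is the smallest edge on $\{x,y,z,w\}$. But both ends of $g$ are adjacent to $z$, so $(*)$ applied to $g$ and $yz$ gives a smaller one, a contradiction.
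\end{proof}

\begin{proposition}\label{prop:BF}
The edge ideal of every graph $\BF(T,\w)$ is bridge-friendly.
\end{proposition}

\begin{proof}
Choose a root of $T$, and order $E(T)$ so that edges farther from the root are smaller. Place all other edges above $E(T)$, in any order. Each edge $g\notin E(T)$ lies in a unique triangle, and we call the side of that triangle in $T$ the \emph{base} of $g$.

Suppose that this order is not bridge-friendly, and take $\tau$ and $c\prec b\prec a$ from Lemma~\ref{lem:failure}. Then $c$ meets no other edge of $\tau$, one end of $c$ lies in $a$, and the other lies in $b$.

We claim that if $g\in\{a,b\}$ is not in $T$, then its base $t$ is an entry of $\tau$. Write $t=xy$ and $g=yv$. Since $g$ is a gap and $v$ has degree two, $xv\in\tau$. If $t$ were in $\tau$, then $c$, which contains $y$ or $v$, would have to be $t$ or $xv$. This is impossible because these two edges meet. So $t$ is a gap of $\tau$. Suppose that $s\prec t$ is a bridge of $\tau\cup\{t\}$. Then $s\in E(T)$, so $s\ne xv$. Since $t\mid\lcm(xv,g)$, the edge $s$ is also a bridge of $\tau\cup\{g\}$. But $s\prec g$ and $g$ is an entry. This contradiction proves the claim.

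As $b$ is the smallest entry, the claim shows that $b\in E(T)$, and hence $c\in E(T)$. Let $y$ be the end of $c$ farther from the root, so that $c$ is the largest edge of $T$ at $y$. Whichever of $a,b$ contains $y$ is therefore not in $T$. Its base $t$ contains $y$, so $t\preceq c\prec b$. By the claim $t$ is an entry, contradicting the choice of $b$.
\end{proof}

\begin{theorem}\label{thm:B1}
For a chordal graph $G$, the ideal $I(G)$ is bridge-friendly exactly when $G=\BF(T,\w)$ for some tree $T$ and some $\w\colon E(T)\to\mathbb Z_{\ge0}$.
\end{theorem}

\begin{proof}
Sufficiency is Proposition~\ref{prop:BF}. Conversely, given a bridge-friendly order, mark in each triangle the vertex opposite the smallest side. By Proposition~\ref{prop:triangle}, a marked vertex has degree two and so lies in only one triangle. Hence each triangle has exactly one marked vertex. Let $T$ be the subgraph induced on the unmarked vertices. Each marked vertex is adjacent to exactly the two ends of an edge of $T$, so $T$ is connected. It is also chordal and has no triangle. Thus $T$ is a tree, and $G=\BF(T,\w)$, where $\w(t)$ counts the marked vertices attached to $t$.
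\end{proof}

We now turn to higher powers, beginning with those that are bridge-friendly.

\begin{proposition}\label{prop:small}
The ideals $I(P_2)^n$ and $I(P_3)^n$ are bridge-friendly for all $n\ge1$, and so are $I(C_3)^2$ and $I(C_3)^3$.
\end{proposition}

\begin{proof}
The ideal $I(P_2)^n$ is principal, so no set has an entry. For $I(P_3)^n$, take any order. For $I(C_3)^n=(xy,xz,yz)^n$, make $(xy)^n$, $(xz)^n$, $(yz)^n$ the three largest generators, and if $n=3$, make $(xyz)^2$ the smallest. Suppose that the chosen order is not bridge-friendly. Take $\tau$ and $c\prec b\prec a$ from Lemma~\ref{lem:failure}, and pick $f\in\tau\setminus\{c\}$. Two variables are private to $c$ in $\tau$.

The generators of $I(P_3)^n$ have the form $x^iy^nz^{n-i}$. None of them exceeds another in two exponents, so this case cannot occur.

For $C_3$, we may assume that $x$ and $y$ are private to $c$. All generators have degree $2n$ and divide $(xyz)^n$, so
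\[
\deg_z c+2\le\deg_z f\le n.
\]
If $n=2$, this gives $c=(xy)^2$. If $n=3$, it gives $\deg_z c\le1$, so $x^2y^2\mid c$ and $(xyz)^2\mid\lcm(c,f)$. The smallest generator $(xyz)^2$ must then lie in $\tau$, as otherwise it would be an entry smaller than $b$. It differs from $c$, and $x,y$ are private to $c$, so $c=(xy)^3$.

In both cases $c=(xy)^n$, and so $\{a,b\}=\{(xz)^n,(yz)^n\}$. Since $f\notin\{a,b,c\}$, we have $f\prec a$. But $f$ divides $(xyz)^n=\lcm(a,c)$, so it is a bridge of $\tau\cup\{a\}$. This contradicts the fact that $a$ is an entry.
\end{proof}

\begin{theorem}\label{thm:Bn}
For $n\ge2$, the ideal $I(G)^n$ is bridge-friendly exactly when $G\in\{P_2,P_3\}$, or $G=C_3$ and $n\le3$.
\end{theorem}

\begin{proof}
Sufficiency is Proposition~\ref{prop:small}. In all other cases $G$ has at least three edges, and $n\ge4$ if $G=C_3$. Suppose that $\prec$ is a bridge-friendly order. Let $e=e_1\cdots e_n$ be the smallest generator that is not the $n$-th power of a pendant edge. Such generators exist, since we can take a product with two distinct factors.

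We can number the factors so that neither exception in Lemma~\ref{lem:pivot} occurs. If $G=C_3$, then $n\ge4$ allows us to take $e_1=e_2$, and no edge is pendant. If $G\ne C_3$, then either we can take $e_1\ne e_2$, or $e=e_1^n$ with $e_1$ not pendant.

Thus \eqref{eq:square} holds with $u_1\ne u_2$, and Lemma~\ref{lem:B} gives a gap $m\prec e$ of $\{e,f\}$. By the choice of $e$, we have $m=(xy)^n$ for an edge $xy$ with $y$ a leaf. As $m\mid\lcm(e,f)$, the power $y^n$ divides $e$ or $f$. But $m$ is the only generator divisible by $y^n$, and $m\notin\{e,f\}$. This is a contradiction.
\end{proof}

Chordality was used only to see that the graph $T$ in Theorem~\ref{thm:B1} is a tree. The classification of bridge-friendly unicyclic graphs in \cite{CHM2} requires vertices of degree two on $5$-cycles and $6$-cycles as well, which suggests a final question.

\begin{question}
Does Proposition~\ref{prop:triangle} have an analogue for induced $5$-cycles and $6$-cycles in an arbitrary graph?
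\end{question}

\end{document}
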